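\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{\bf Open-string vertex algebras, monoidal categories and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Kong identified the open-string vertex algebras over a vertex
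operator algebra $V$ with the associative algebras in the tensor
category of $V$-modules, under reductivity, finiteness and cofiniteness
conditions on $V$. We determine when such an equivalence exists. For
every $V$ we construct a monoidal category containing all
grading-restricted generalized $V$-modules. The associative algebra
structures on a module in this category are the operator product
expansions whose four-point functions are convergent and associative. We
prove that the Huang--Kong equivalence holds on an additive category of
modules, for some monoidal category, if and only if these four-point
conditions force all higher-point functions to converge. This is so for
locally $C_1$-cofinite modules over any $V$, and for some categories
that are not locally $C_1$-cofinite. It is false in general: for the
universal Virasoro vertex operator algebra of any central charge and any
$m\ge 4$, we construct an associative operator product expansion with
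convergent $m$-point functions and an everywhere divergent $(m+1)$-point
function. As a consequence, the equivalence holds for all
$L(c,0)$-modules exactly when $c$ is the central charge of a minimal
model.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we determine when open-string vertex algebras can be
described as associative algebras in a monoidal category. We impose no
condition on the underlying vertex operator algebra, and we allow
complex weights and logarithms.

Open-string vertex algebras were introduced by Huang and Kong \cite{HK}
to describe the operator product expansion of boundary fields in
conformal field theory. Their axioms include associativity, which
concerns four-point functions, and the absolute convergence of products
of any number of vertex operators. Suppose that a vertex operator
algebra $V$ satisfies the following conditions:
\begin{enumerate}
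\item[(i)] Generalized $V$-modules are completely reducible.
\item[(ii)] The irreducible $V$-modules are $\R$-graded and finite in
number up to equivalence.
\item[(iii)] The irreducible $V$-modules are $C_1$-cofinite.
\end{enumerate}
Theorem 4.3 of \cite{HK} then identifies the grading-restricted
conformal open-string vertex algebras containing $V$ in their
meromorphic centers with the associative algebras in the braided tensor
category of $V$-modules.

The analogous theorem for commutative algebras and vertex operator
algebra extensions is due to Huang, Kirillov and Lepowsky \cite{HKL}. It
was extended to superalgebras by Creutzig, Kanade and McRae \cite{CKM}
and to direct limits by Creutzig, McRae and Yang \cite{CMY}. These
results start from a category that already carries the tensor structure
of Huang, Lepowsky and Zhang \cite{HLZ}. Huang \cite{H2} has recently
constructed this structure on the $C_1$-cofinite modules for an
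arbitrary $V$, and McRae and Negron \cite{MN} have extended it to unions
of such modules. Under a local $C_1$-cofiniteness assumption, Moriwaki
\cite{Mo2} derived the convergence and compatibility of all bulk and
boundary operator product expansions from the bootstrap equations. As
far as we know, no result of this kind has been available for arbitrary
modules.

The statement one would most like is the theorem of Huang and Kong with
no hypothesis on $V$ or on the modules. We show that this statement is
false, and that the convergence of higher-point functions is the only
obstruction to it. Call an algebra \emph{weak} if it satisfies the
axioms of \cite{HK} with convergence required only for four-point
functions. We prove the following.
\begin{enumerate}
\item For every $V$, the weak algebras are exactly the associative
algebra structures on $V$-modules in a monoidal category $\cT_V$ with
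unit object $V$ (Theorem \ref{main1}).
\item On an additive category of modules containing $V$, the
Huang--Kong equivalence holds for some monoidal category if and only if
every weak algebra is an open-string vertex algebra (Theorem
\ref{main2}).
\item This criterion fails for every universal Virasoro vertex operator
algebra. For $c>1$ it already fails for direct sums of irreducible
unitary modules. Moreover, no finite part of the convergence axiom
implies the rest (Theorem \ref{main3} and Corollary \ref{vir}).
\item The criterion holds for locally $C_1$-cofinite modules over any
$V$, and there one can use the usual braided tensor category (Theorem
\ref{main4}). It also holds for some categories that are not locally
$C_1$-cofinite (Corollary \ref{sub} and Example \ref{noncof}).
\end{enumerate}
Thus (i) and (ii) can be removed, while (iii) can be weakened but not
removed, however the tensor product is defined. The first three results
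are the main contribution. Theorem \ref{main4} is obtained by combining
the argument of \cite{HK} with \cite{H2} and \cite{MN}.

Our construction of $\cT_V$ passes through a colored operad. The idea of
replacing tensor products by multilinear operations appears in
\cite{B} and \cite{BD}, and was developed for $C_1$-cofinite modules by
Moriwaki \cite{Mo1}; see also \cite{MW}, where associativity of such
operations is part of the input. We impose as relations only those
instances of associativity that hold analytically, and show that nothing
collapses. We do not claim that $\cT_V$ is braided, or that the tensor
product of two modules in $\cT_V$ is a module.

The divergent algebras are built from free fields. Qi \cite{Q} proved,
for the meromorphic open-string vertex algebras of \cite{H1}, that
rationality of products of two vertex operators implies rationality of
all products under a pole-order condition. Our examples show that such a
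condition is needed. The passage from four-point to higher-point
convergence in unitary theories is discussed in \cite{KQR}. Our examples
are not unitary as algebras, and we do not settle that case.

The paper is arranged as follows. Section 1 contains the definitions and
three lemmas on intertwining operators. In Section 2 we construct
$\cT_V$ and prove the criterion. The divergent examples are given in
Section 3. Section 4 treats braided tensor categories and the cases in
which the criterion holds.

Throughout, $V$ is a vertex operator algebra in the sense of \cite{FLM},
with vacuum $\one$. A \emph{module} is a grading-restricted generalized
$V$-module $W=\coprod_{n\in\C}W_{[n]}$: the generalized eigenspaces
$W_{[n]}$ of $L(0)$ are finite-dimensional and vanish for
$\Re(n)\ll0$. We write $W'$ for the graded dual, $D$ for $L(-1)$, and
$D'$ for its adjoint, which is locally nilpotent on $W'$. Intertwining
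operators may contain logarithms. All categories of modules are full,
and monoidal categories are $\C$-linear with bilinear tensor product.

\section{Definitions and basic properties}

In this section we express the axioms of \cite{HK} through intertwining
operators and separate those that involve only four-point functions. Our
references for modules and intertwining operators are \cite{FHL} and
\cite{HLZ}.

Vectors in matrix coefficients are taken to be homogeneous. A matrix
coefficient of a composite of intertwining operators is a formal series
$\sum_e x_1^{e_1}\cdots x_n^{e_n}P_e(\log x_1,\dots,\log x_n)$ with
polynomials $P_e$. Its absolute convergence at positive real numbers
$x_i=r_i$ means absolute convergence of the sum over $e$, with real
logarithms. This is the sum over the weights of the intermediate states.

Every module $W$ has intertwining operators
$$\lambda_W(a,x)w=Y_W(a,x)w,\qquad \rho_W(w,x)a=e^{xD}Y_W(a,-x)w$$
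of types $\binom{W}{VW}$ and $\binom{W}{WV}$, and
$\lambda_V=\rho_V=Y_V$. Every intertwining operator of type
$\binom{X}{VW}$ or $\binom{X}{WV}$ is $g\circ\lambda_W$ or
$g\circ\rho_W$ for a unique module map $g:W\to X$, determined by
\begin{equation}\label{vac}
\Y(\one,x)w=g(w)\quad\text{or}\quad \Y(w,x)\one=e^{xD}g(w),
\end{equation}
respectively. For any intertwining operator we have
\begin{equation}\label{transl}
\Y(e^{yD}w,x)=\Y(w,x+y),\qquad \Y(w,x)e^{yD}=e^{yD}\Y(w,x-y).
\end{equation}
We denote products and iterates by
\begin{align*}
(\Y_1\circ_2\Y_2)(w_1,w_2,w_3)&=\Y_1(w_1,x_1)\Y_2(w_2,x_2)w_3,\\
(\Y_3\circ_1\Y_4)(w_1,w_2,w_3)&=\Y_3(\Y_4(w_1,x_0)w_2,x_2)w_3.
\end{align*}

\begin{defn}\label{sim}
Let $p$ be a finite sum of products and $q$ a finite sum of iterates,
with the same three input modules and the same output module. We write
$p\sim q$ if the following hold for all vectors:
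\begin{enumerate}
\item[(a)] $\langle w',p(w_1,w_2,e^{x_3D}w_3)\rangle$ converges
absolutely when $r_1>r_2>r_3>0$.
\item[(b)] $\langle w',q(w_1,w_2,w_3)\rangle$ converges absolutely when
$r_2>r_0>0$.
\item[(c)] The sums of $\langle w',p(w_1,w_2,w_3)\rangle$ and
$\langle w',q(w_1,w_2,w_3)\rangle$ agree when $r_1>r_2>r_0=r_1-r_2>0$.
\end{enumerate}
\end{defn}

The first series in (c) consists of the terms of degree zero in $x_3$ in
(a), so it converges absolutely. The pairs $(p,q)$ with $p\sim q$ form a
vector space, and the relation is preserved by composition with module
maps.

Let $A$ be a module with an intertwining operator $\Y$ of type
$\binom{A}{AA}$. We say that $A$ satisfies $(\mathrm{K}_m)$ if all the
$(m+1)$-point functions
\begin{equation}\label{Km}
\langle v',\Y(u_1,x_1)\cdots\Y(u_{m-1},x_{m-1})e^{x_mD}u_m\rangle
\end{equation}
converge absolutely when $r_1>\cdots>r_m>0$. As above, this implies the
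absolute convergence of products of $m-1$ operators. The conditions
$(\mathrm{K}_1)$ and $(\mathrm{K}_2)$ always hold, by (\ref{transl}).

\begin{defn}
A \emph{weak algebra over $V$} is a module $A$ with an intertwining
operator $\Y$ of type $\binom{A}{AA}$ and a module map $\iota:V\to A$
such that
$$\Y(\iota(\one),x)u=u,\qquad \Y(u,x)\iota(\one)=e^{xD}u,\qquad
\Y\circ_2\Y\sim\Y\circ_1\Y.$$
It is an \emph{open-string vertex algebra over $V$} if it satisfies
$(\mathrm{K}_m)$ for all $m$. \emph{Homomorphisms} are module maps that
preserve $\Y$ and $\iota$.
\end{defn}

A weak algebra satisfies $(\mathrm{K}_3)$. By (\ref{vac}), the two unit
conditions are equivalent to
\begin{equation}\label{unit}
\Y(\iota(a),x)u=\lambda_A(a,x)u,\qquad \Y(u,x)\iota(a)=\rho_A(u,x)a
\qquad(a\in V).
\end{equation}

\begin{prop}\label{compare}
The grading-restricted conformal open-string vertex algebras of
\cite{HK}, with an embedding of $V$ in the meromorphic center, are the
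open-string vertex algebras over $V$ for which $\iota$ is injective,
$L(0)$ is semisimple with real eigenvalues, and the vertex map weight
property of \cite{HK} holds.
\end{prop}

\begin{proof}
By \cite[Theorem 2.3]{HK}, an algebra of the first kind is a $V$-module
and its formal vertex operator map is an intertwining operator. The
series (\ref{Km}) is a product of $m$ vertex operators applied to the
vacuum, so it converges absolutely. The unit conditions, (b) and (c)
hold by the axioms of \cite{HK}.

Conversely, when $L(0)$ is semisimple, $\Y$ has no logarithms, and we
put $Y^O(u,r)=\Y(u,r)$. Products of $n$ operators converge by
$(\mathrm{K}_{n+1})$, and (\ref{unit}) places $\iota(V)$ in the
meromorphic center. The other axioms are either assumed or are
properties of modules and intertwining operators.
\end{proof}

The weight property is automatic when the weights lie in finitely many
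cosets of $\mathbb{Z}$. We do not impose any of the extra conditions in
Proposition \ref{compare}.

\begin{lemma}\label{insert}
Let $\Y_i$ be of type $\binom{X_{i-1}}{W_iX_i}$ for $1\le i\le n$, with
$X_n=V$. Suppose that
$$F(w';w_1,\dots,w_n)=\langle w',\Y_1(w_1,x_1)\cdots\Y_n(w_n,x_n)\one\rangle$$
converges absolutely for all vectors when the variables take decreasing
positive values. Then the same holds after an operator $Y_{X_j}(a,z)$,
$a\in V$, is inserted in any position of the product.
\end{lemma}

\begin{proof}
Split $Y(a,z)=\sum_k a_kz^{-k-1}$ into its parts with $k<0$ and $k\ge0$.
Use the commutator formula to move the first part to the left, and the
second part to the right, where it annihilates $\one$. The new series
becomes
\begin{equation}\label{ward}
\sum_{k\ge0}z^kF(w'\circ a_{-k-1};w_1,\dots,w_n)
+\sum_{i=1}^n\sum_{l\ge0}(z-x_i)^{-l-1}F(w';\dots,a_lw_i,\dots).
\end{equation}
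Here $(z-x_i)^{-l-1}$ is expanded in nonnegative powers of whichever of
$z$, $x_i$ stands further to the right. The sums in (\ref{ward}) are
finite because weights are bounded below. Each term is a product of
absolutely convergent series.
\end{proof}

\begin{lemma}\label{jacobi}
Every intertwining operator $\Y$ of type $\binom{W_0}{W_1W_2}$ satisfies
$$\lambda_{W_0}\circ_2\Y\sim\Y\circ_1\lambda_{W_1},\qquad
\Y\circ_2\lambda_{W_2}\sim\Y\circ_1\rho_{W_1},\qquad
\Y\circ_2\rho_{W_2}\sim\rho_{W_0}\circ_1\Y.$$
\end{lemma}

\begin{proof}
Insert $Y(a,z)$ in each of the three positions in
$$\langle w',\Y(w_1,y_1)\rho_{W_2}(w_2,y_2)\one\rangle
=\langle e^{y_2D'}w',\Y(w_1,y_1-y_2)w_2\rangle.$$
Lemma \ref{insert} gives (a) in the three cases. By (\ref{ward}), the
three resulting series are expansions of one function $G(z;y_1,y_2)$. It
is a finite sum of polynomials multiplied by terms
$$(z-y_1)^{-k}(z-y_2)^{-l}(y_1-y_2)^s\log^t(y_1-y_2).$$
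Hence the three products sum to $G(r_1;r_2,0)$, $G(r_2;r_1,0)$ and
$G(0;r_1,r_2)$.

By the Jacobi identity, the first iterate is the expansion of
$G(x_2+x_0;x_2,0)$ in increasing powers of $x_0$. By (\ref{transl}), the
other two iterates are
$$\Y(Y(a,-x_0)w_1,x_2+x_0)w_2\quad\text{and}\quad
e^{x_2D}Y(a,-x_2)\Y(w_1,x_0)w_2.$$
Replacing $w'$ by $e^{tD'}w'$ translates the three arguments of $G$ by
$t$. So these iterates are the expansions of $G(x_2;x_2+x_0,0)$ and
$G(0;x_2+x_0,x_2)$. Conditions (b) and (c) now follow from the
convergence of the binomial and logarithmic series.
\end{proof}

\begin{lemma}\label{adjoin}
Let $J$ be a module with an intertwining operator $\Y$ of type
$\binom{J}{JJ}$ such that $\Y\circ_2\Y\sim\Y\circ_1\Y$. Extend $\Y$ to
$V\oplus J$ by $Y_V$, $\lambda_J$ and $\rho_J$. Then $V\oplus J$ is a
weak algebra. It satisfies $(\mathrm{K}_m)$ if $J$ satisfies
$(\mathrm{K}_p)$ for all $p\le m$.
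\end{lemma}

\begin{proof}
The unit conditions hold by construction. For three entries in $J$
associativity is assumed, and when an entry lies in $V$ it follows from
Lemma \ref{jacobi}. Write (\ref{Km}) as
$\langle v',\Y(u_1,x_1)\cdots\Y(u_m,x_m)\one\rangle$, with each $u_i$ in
$V$ or in $J$. Deleting the operators with $u_i\in V$ leaves either a
constant or a series (\ref{Km}) for $J$ with at most $m$ entries. Lemma
\ref{insert} puts these operators back one at a time.
\end{proof}

\section{Intertwining operators and monoidal categories}

In this section we construct the category $\cT_V$ and prove the
criterion for the Huang--Kong equivalence. By a \emph{multicategory} we
mean a $\C$-linear nonsymmetric colored operad, with partial
compositions $\circ_i$.

\begin{prop}\label{multi}
There is a multicategory $\cP$, whose objects are the modules, with the
following properties.
\begin{enumerate}
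\item The operations with no input and output $W$ are the module maps
$V\to W$. Those with one input are the module maps, and those with two
inputs are the intertwining operators.
\item Module maps compose with these operations in the usual way. An
operation $e$ with no input composes with an intertwining operator $\Y$
to give $w\mapsto\Y(e(\one),x)w$ or $w\mapsto\Y(w,x)e(\one)|_{x=0}$.
\item A sum $p$ of products and a sum $q$ of iterates are equal in $\cP$
if and only if $p\sim q$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a multicategory $\cS$ of formal series. Let $T$ be a
planar rooted binary tree with $n\ge2$ leaves, and attach a separate
formal variable $x_v$ to each vertex $v$. Label the leaves by
$W_1,\dots,W_n$, the root by $W_0$, the inner edges by modules and the
vertices by intertwining operators. Composition along $T$ gives a linear
map from $W_1\otimes\cdots\otimes W_n$ to formal series in the $x_v$ and
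$\log x_v$ with coefficients in $W_0$. Let $\cS_T$ be the span of these
maps, over all inner labels. For the tree with one leaf put
$\cS_T=\Hom_V(W_1,W_0)$. Define
$$\cS(W_1,\dots,W_n;W_0)=\bigoplus_T\cS_T\quad(n\ge1),\qquad
\cS(\,;W)=\Hom_V(V,W).$$
Operations with at least one input are composed by grafting trees and
substituting coefficientwise. The variables of the two trees are
disjoint, so this is well defined and associative.

Let $f\in\cS_T$ have at least two inputs, let $v$ be the vertex adjacent
to the leaf $i$, and let $e\in\Hom_V(V,W_i)$. By (\ref{vac}),
$f(\dots,e(\one),\dots)$ is a power series in $x_v$. Let $f\circ_ie$ be
its value at $x_v=0$. Again by (\ref{vac}), this replaces the
intertwining operator at $v$ by a module map. So $f\circ_ie$ belongs to
the space attached to the tree with $i$ and $v$ deleted. When $f$ has
one input we use composition of module maps.

Taking a constant term commutes with substitution. Two insertions
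$e,e'$ also commute with each other, because in either order the same
variables are set to zero. These are the variables of the two adjacent
vertices if those are distinct, and otherwise those of the common vertex
and of the next vertex toward the root, if there is one. Hence $\cS$ is
a multicategory.

Let $R$ be the space of ternary operations $p-q$ with $p\sim q$. We
claim that
\begin{equation}\label{kill}
(p-q)\circ_se=0\qquad(p-q\in R,\ s=1,2,3)
\end{equation}
for every operation $e$ with no input. Put $\Y_p=p\circ_se$ and
$\Y_q=q\circ_se$, and insert $e(\one)$ in place $s$ in Definition
\ref{sim}(c). By (\ref{vac}) and (\ref{transl}) we obtain, for
$s=1,2,3$ respectively,
\begin{align*}
\langle w',\Y_p(w_2,r_2)w_3\rangle&=\langle w',\Y_q(w_2,r_2)w_3\rangle,\\
\langle w',\Y_p(w_1,r_1)w_3\rangle&=\langle w',\Y_q(w_1,r_2+r_0)w_3\rangle,\\
\langle e^{r_2D'}w',\Y_p(w_1,r_1-r_2)w_2\rangle
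&=\langle e^{r_2D'}w',\Y_q(w_1,r_0)w_2\rangle.
\end{align*}
Here $r_0=r_1-r_2$, and $e^{r_2D'}$ is invertible. So in each case
$\Y_p$ and $\Y_q$ take the same values at all positive real numbers.
Their matrix coefficients are powers of $x$ times polynomials in
$\log x$, so $\Y_p=\Y_q$. This proves (\ref{kill}).

The ideal $I$ of $\cS$ generated by $R$ is spanned by the operations
$f\circ_i(\theta(g_1,g_2,g_3))$ with $\theta\in R$. By (\ref{kill}),
such an operation vanishes unless each $g_s$ has at least one input.
Therefore $I$ contains no nonzero operation with fewer than three
inputs. A nonzero generator with three inputs has $f,g_1,g_2,g_3$ all
module maps, so the ternary part of $I$ is exactly $R$. Since products
and iterates lie in different summands of $\cS$, the quotient
$\cP=\cS/I$ has the stated properties.
\end{proof}

\begin{thm}\label{main1}
For every vertex operator algebra $V$ there is a cocomplete abelian
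monoidal category $\cT_V$, with unit object $V$, that contains the
category of modules as a full subcategory and has the following
properties.
\begin{enumerate}
\item For modules $W_0,W_1,W_2$, the morphisms $W_1\otimes W_2\to W_0$
correspond naturally to the intertwining operators of type
$\binom{W_0}{W_1W_2}$.
\item This correspondence gives an isomorphism between the category of
associative algebras in $\cT_V$ whose underlying object is a module and
the category of weak algebras over $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cE$ be the monoidal envelope of $\cP$ (see \cite{He}). Its objects
are finite sequences of modules, and its tensor product is
concatenation. The morphisms from $(W_1,\dots,W_n)$ to $(X_1,\dots,X_k)$
form the space
$$\bigoplus\ \cP(B_1;X_1)\otimes\cdots\otimes\cP(B_k;X_k),$$
summed over the decompositions of $(W_1,\dots,W_n)$ into $k$
consecutive, possibly empty, blocks $B_j$. The category $\cE$ is
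essentially small. Let $\widehat{\cE}$ be the category of linear
functors from $\cE^{\mathrm{op}}$ to vector spaces, with Day convolution
\cite{D}. It is a cocomplete abelian monoidal category whose tensor
product preserves colimits in each variable, and $\cE$ is a full
monoidal subcategory of it.

By Lemma \ref{jacobi} and Proposition \ref{multi}, every intertwining
operator $\Y$ satisfies
\begin{equation}\label{bimod}
\lambda\circ_2\Y=\Y\circ_1\lambda,\qquad
\Y\circ_2\lambda=\Y\circ_1\rho,\qquad
\Y\circ_2\rho=\rho\circ_1\Y
\end{equation}
in $\cP$. Taking $\Y=Y_V$ shows that $V$ is an associative algebra in
$\widehat{\cE}$, with unit $\id_V\in\cP(\,;V)$. Taking $\Y=\lambda_W$
and $\Y=\rho_W$ shows that every module $W$ is a bimodule for this
algebra. Let $\cT_V$ be the category of all $V$-bimodules in
$\widehat{\cE}$, with the relative tensor product $\otimes_V$. It is
cocomplete, abelian and monoidal, with unit object $V$.

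The morphisms $W_1\to W_2$ in $\widehat{\cE}$ are the module maps, and
all of these commute with $\lambda$ and $\rho$. So the modules form a
full subcategory of $\cT_V$. A bimodule morphism
$W_1\otimes_VW_2\to W_0$ is an element of $\cP(W_1,W_2;W_0)$ that is
left linear, balanced and right linear. These are the three identities
(\ref{bimod}), which proves the first property.

Now let $\mu:A\otimes_VA\to A$ correspond to $\Y$, and let
$\iota:V\to A$ be a module map. The unit laws for $(\mu,\iota)$ are the
equations (\ref{unit}). The canonical morphism from
$A\otimes A\otimes A$ in $\widehat{\cE}$ to $A\otimes_VA\otimes_VA$ is
an epimorphism. So $\mu$ is associative if and only if
$\Y\circ_2\Y=\Y\circ_1\Y$ in $\cP$, that is, if and only if
$\Y\circ_2\Y\sim\Y\circ_1\Y$. Homomorphisms correspond by naturality.
\end{proof}

We now turn to algebras satisfying all the convergence conditions.

\begin{defn}\label{HKeq}
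Let $\cC$ be a category of modules that contains $V$ and is closed under
finite direct sums. We say that \emph{the Huang--Kong equivalence holds
for $\cC$} if there exist a monoidal category $\cT$ containing $\cC$ as
a full subcategory and an isomorphism between
\begin{enumerate}
\item the category of open-string vertex algebras over $V$ with
underlying module in $\cC$, and
\item the category of associative algebras in $\cT$ with underlying
object in $\cC$,
\end{enumerate}
which changes neither the underlying modules nor the underlying module
maps.
\end{defn}

No relation is assumed between intertwining operators and the tensor
product, unit object or associativity isomorphism of $\cT$.

\begin{thm}\label{main2}
Let $V$ be any vertex operator algebra and let $\cC$ be as in Definition
\ref{HKeq}. The Huang--Kong equivalence holds for $\cC$ if and only if
every weak algebra with underlying module in $\cC$ is an open-string
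vertex algebra. In that case one can take $\cT=\cT_V$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{main1}. Conversely, suppose
that the equivalence holds with some $\cT$, and that a weak algebra $A$
in $\cC$ is not an open-string vertex algebra. Let $m$ be minimal such
that $(\mathrm{K}_m)$ fails for $A$. Then $m\ge4$.

Consider the strictly upper triangular matrices over $A$,
$$J=\bigoplus_{0\le i<j\le m}Ae_{ij},\qquad
\Y(ue_{ij},x)(ve_{kl})=\delta_{jk}\,(\Y(u,x)v)e_{il}.$$
By Lemma \ref{adjoin}, $B=V\oplus J$ is a weak algebra in $\cC$. It
violates $(\mathrm{K}_m)$, as we see by taking entries
$u_1e_{01},\dots,u_me_{m-1,m}$.

For a nonempty subset $S\subset\{1,\dots,m\}$, obtain $J_S$ from $J$ by
omitting the summands $Ae_{s-1,s}$ with $s\in S$. Then $J_S$ is closed
under $\Y$. Its series (\ref{Km}) with $m$ or more entries vanish, and
those with fewer entries converge absolutely by the choice of $m$. By
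Lemma \ref{adjoin}, $B_S=V\oplus J_S$ is an open-string vertex algebra.
It therefore carries an algebra structure $(\mu_S,\eta_S)$ in $\cT$, and
the inclusions among the $B_S$ are algebra morphisms. We write $B_s$ for
$B_{\{s\}}$.

Call $V$ and the $Ae_{ij}$ the summands of $B$. Since $m\ge4$,
\begin{equation}\label{three}
\text{any three summands of $B$ lie in a common $B_s$.}
\end{equation}
The object $B\otimes B$ is the direct sum of the objects $X\otimes X'$
over pairs of summands. Define $\mu:B\otimes B\to B$ on $X\otimes X'$ by
means of $\mu_s$, for any $s$ with $X,X'\subset B_s$. Two choices $s,t$
give the same morphism, because both restrict to $\mu_{\{s,t\}}$. In the
same way the $\eta_s$ give one morphism $\eta$ from the unit object to
$B$. Each inclusion $B_s\to B$ then preserves multiplication and unit.

The associativity and unit isomorphisms of $\cT$ are natural. So the
algebra axioms for $(B,\mu,\eta)$ can be checked on triples of summands
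and on single summands, where they hold by (\ref{three}). Thus $B$ is an
algebra in $\cT$, and the inclusions $B_s\to B$ are algebra morphisms.

Applying the equivalence, we obtain an open-string vertex algebra
structure on the module $B$ for which all $B_s\to B$ are homomorphisms.
By (\ref{three}), its intertwining operator agrees with $\Y$ on every
pair of summands. Hence $(B,\Y)$ satisfies $(\mathrm{K}_m)$, a
contradiction.
\end{proof}

\begin{rema}
In \cite{HK} units are required to be injective. The necessity of the
condition in Theorem \ref{main2} is unaffected by this requirement. All
the $B_S$ have injective units, and $\eta$ is a monomorphism whenever
the $\eta_s$ are.
\end{rema}

\section{Examples}

In this section we construct weak algebras that are not open-string
vertex algebras. We use the free field vertex operators of \cite{FLM}
and \cite{DL}.

Give $\C^N$ its standard symmetric bilinear form. Let $H$ be the
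associated Heisenberg vertex operator algebra, of central charge $N$.
For $\alpha\in\C^N$ let $F_\alpha$ be the Fock module, with lowest
weight vector $e^\alpha$ of weight $(\alpha,\alpha)/2$. There are
intertwining operators $\Y_{\alpha,\beta}$ of type
$\binom{F_{\alpha+\beta}}{F_\alpha F_\beta}$ with
\begin{equation}\label{lead}
\Y_{\alpha,\beta}(e^\alpha,x)e^\beta
=x^{(\alpha,\beta)}\bigl(e^{\alpha+\beta}+O(x)\bigr).
\end{equation}
We take them without cocycle factors. A series (\ref{Km}) formed from
these operators, with $u_i\in F_{\alpha_i}$, is the expansion in
$|x_1|>\cdots>|x_m|$ of
\begin{equation}\label{KN}
\prod_{i<j}(x_i-x_j)^{(\alpha_i,\alpha_j)}
\end{equation}
times a rational function with poles only at $x_i=x_j$. For three
entries, the iterate is the expansion in $|x_2|>|x_0|$ of the same
function at $(x_2+x_0,x_2,0)$. In particular, these operators satisfy
associativity in the sense of Definition \ref{sim} and all the
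conditions $(\mathrm{K}_m)$.

An element $g$ of $O(N)=O(N,\C)$ acts on $H$ and fixes the conformal
element. It also gives an isomorphism $F_\alpha\to F_{g\alpha}$ of
modules for the fixed point subalgebra $H^{O(N)}$, taking $e^\alpha$ to
$e^{g\alpha}$. So over $H^{O(N)}$ we can keep the external modules of a
correlation function fixed while the intermediate weights tend to
infinity. This is the mechanism behind the next theorem.

\begin{thm}\label{main3}
Let $N\ge m\ge4$. Suppose that there is a homomorphism
$V\to U\otimes H^{O(N)}$ preserving the conformal element, for some
vertex operator algebra $U$. Then there is a weak algebra $A=V\oplus J$
over $V$, with semisimple $L(0)$ and integral weights, that satisfies
$(\mathrm{K}_{m-1})$, but in which some product of $m-1$ vertex
operators diverges at every point. In particular, $(\mathrm{K}_m)$
fails.
\end{thm}

\begin{proof}
Regard $G_\alpha=U\otimes F_\alpha$ as a $V$-module, with the
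intertwining operators $Y_U\otimes\Y_{\alpha,\beta}$. Think of
$0,1,\dots,m$ as the vertices of a polygon. A pair $(i,j)$ with $i<j$ is
a \emph{side} if $j=i+1$ or $(i,j)=(0,m)$, and a \emph{diagonal}
otherwise. For each integer $k\ge1$ put
$$d^k_{ij}=d^k_{ji}=\begin{cases}1&\text{if $(i,j)$ is a side},\\
k&\text{if $(i,j)$ is a diagonal},\end{cases}\qquad d^k_{ii}=0.$$
Every complex symmetric $m\times m$ matrix is the Gram matrix of $m$
vectors in $\C^N$. So we can choose $y^k_0=0$ and
$y^k_1,\dots,y^k_m\in\C^N$ with
$(y^k_i,y^k_j)=d^k_{0i}+d^k_{0j}-d^k_{ij}$. These inner products are
integers, and
$$(y^k_j-y^k_i,\,y^k_j-y^k_i)=2d^k_{ij}.$$
Let $\Gamma^k_{ij}=G_{y^k_j-y^k_i}$ and
$J^k=\bigoplus_{i<j}\Gamma^k_{ij}$. Define an intertwining operator
$\Y^k$ on $J^k$ by the free field operators from
$\Gamma^k_{ij}\otimes\Gamma^k_{jl}$ to $\Gamma^k_{il}$, and by zero on
all other pairs of summands. It is associative and satisfies
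$(\mathrm{K}_p)$ for all $p$.

Fix $\alpha$ with $(\alpha,\alpha)=2$. The group $O(N)$ is transitive on
such vectors. So for each side $(i,j)$ there is an isomorphism of
$V$-modules $\phi^k_{ij}:G_\alpha\to\Gamma^k_{ij}$ taking
$\one\otimes e^\alpha$ to $\one\otimes e^{y^k_j-y^k_i}$. Put
$$J=\bigoplus_{i<j}M_{ij},\qquad
M_{ij}=\begin{cases}G_\alpha&\text{if $(i,j)$ is a side},\\
\coprod_{k\ge1}\Gamma^k_{ij}&\text{if $(i,j)$ is a diagonal}.
\end{cases}$$
On a diagonal, the lowest weight of $\Gamma^k_{ij}$ tends to infinity
with $k$. Hence $J$ is grading-restricted.

Let $\pi_k:J\to J^k$ be $\phi^k_{ij}$ on each side and the projection on
each diagonal. For $j-i\ge2$, define $\sigma_k:\Gamma^k_{ij}\to M_{ij}$
to be the inclusion on diagonals and $c_k(\phi^k_{0m})^{-1}$ on the side
$(0,m)$. The constants $c_k\in\C$ will be chosen below. Set
\begin{equation}\label{defY}
\Y(u,x)v=\sum_{k\ge1}\sigma_k\,\Y^k(\pi_ku,x)\pi_kv.
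\end{equation}
If $u$ or $v$ lies on a diagonal, this sum is finite. If both lie on
sides and the product is nonzero, it lies on a diagonal $(i,i+2)$, and
only finitely many $k$ contribute in each weight. So every coefficient
in (\ref{defY}) is a finite sum, and $\Y$ is an intertwining operator.

Consider a product or iterate of $p\ge2$ elements, each in one of the
$M_{ij}$. It vanishes unless $u_t\in M_{i_{t-1}i_t}$ for some chain
$i_0<\cdots<i_p$. In that case every inner bracket lies on a diagonal,
where $\pi_l\sigma_k=\delta_{kl}\,\id$. By induction on $p$, the product
or iterate equals
\begin{equation}\label{sumk}
\sum_{k\ge1}\sigma_k\bigl(\text{the same expression in $J^k$, with
entries }\pi_ku_1,\dots,\pi_ku_p\bigr).
\end{equation}

Suppose that $p<m$. Either some $(i_{t-1},i_t)$ is a diagonal, or
$i_p-i_0=p$ and $(i_0,i_p)$ is a diagonal. So either an entry or the
dual vector $v'$ lies on a diagonal, and only finitely many $k$
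contribute to a matrix coefficient of (\ref{sumk}). It follows that $J$
satisfies $(\mathrm{K}_p)$ for all $p\le m-1$. Since $3<m$, it also
follows that $\Y\circ_2\Y\sim\Y\circ_1\Y$. By Lemma \ref{adjoin},
$A=V\oplus J$ is a weak algebra satisfying $(\mathrm{K}_{m-1})$, for any
choice of the $c_k$.

Now take $u_i=\one\otimes e^\alpha\in M_{i-1,i}$ for $1\le i\le m$. Let
$v'\in M_{0m}'$ have weight $1$ and take the value $1$ on
$\one\otimes e^\alpha$. By (\ref{sumk}),
\begin{equation}\label{div}
\langle v',\Y(u_1,x_1)\cdots\Y(u_{m-1},x_{m-1})u_m\rangle
=\sum_{k\ge1}c_kE_k,
\end{equation}
where $E_k$ is the corresponding free field series for $J^k$ and does
not depend on the constants. The intermediate states in $E_k$ lie in the
subspaces $\one\otimes F_{y^k_m-y^k_i}$ for $1\le i\le m-2$, so they
have weight at least $k$. The term in which all intermediate weights
equal $k$ is a multiple of the monomial
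$$\xi_k=x_1^{-k}\,x_2^{-1}\cdots x_{m-2}^{-1}\,x_{m-1}^{k-2}.$$
By (\ref{lead}), $\xi_k$ has coefficient $1$ in $E_k$. It does not occur
in $E_l$ for $l>k$. We can therefore choose $c_1,c_2,\dots$ successively
so that $\xi_k$ has coefficient $k!$ in (\ref{div}). At any point with
nonzero coordinates, the term $k!\,\xi_k$ is a fixed nonzero multiple of
$k!\,(x_{m-1}/x_1)^k$. These terms are unbounded, so (\ref{div})
diverges.
\end{proof}

\begin{rema}
For $m=4$, formula (\ref{KN}) shows that $E_k$ is the expansion of a
fixed rational function times $t^k$, where
$$t=\frac{(x_1-x_2)(x_2-x_3)x_3}{(x_1-x_3)x_1x_2}.$$
The function $t$ vanishes on the five sides of the pentagon of cyclically
ordered real points in the moduli space of five points on the sphere. It
is the product of the dihedral coordinates of \cite{Br}. Four-point
functions see only finite-order neighborhoods of these sides, so they do
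not detect the growth of the $c_k$.
\end{rema}

Let $V_c$ be the universal Virasoro vertex operator algebra of central
charge $c$, and let $L(c,0)$ be its simple quotient.

\begin{cor}\label{vir}
Let $V=V_c$ with $c\in\C$.
\begin{enumerate}
\item For every $m\ge4$ there is an $\N$-graded weak algebra $A$ over
$V$, with semisimple $L(0)$ and $A_{[0]}=\C\one$, that satisfies
$(\mathrm{K}_{m-1})$ but not $(\mathrm{K}_m)$.
\item The Huang--Kong equivalence fails for every category as in
Definition \ref{HKeq} that contains the $\N$-graded modules with
semisimple $L(0)$.
\item If $c>1$, so that $V_c=L(c,0)$, it already fails for the category
of modules that are direct sums of irreducible unitary modules with
integral weights.
\end{enumerate}
\end{cor}

\begin{proof}
Take $N=m$ and $U=V_{c-m}$. The conformal element of $U\otimes H^{O(m)}$
has central charge $c$, so it defines a homomorphism from $V_c$. The
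module $J$ in Theorem \ref{main3} has positive integral weights. This
gives the first assertion, and Theorem \ref{main2} gives the second.

For $c>1$ and $h>0$, the Verma module $M(c,h)$ is irreducible and
unitary, and $V_c$ is irreducible and unitary as well \cite{KR}. Choose
$w\in J$ and $w'\in J'$ of the lowest weight $h$, with
$\langle w',w\rangle=1$. They define maps $M(c,h)\to J\to M(c,h)'$ whose
composite is nonzero, hence an isomorphism. So $M(c,h)$ is a direct
summand of $J$. Repeating this with the complement, and using the
grading restriction, we see that $J$ is a direct sum of such modules.
Theorem \ref{main2} now gives the third assertion.
\end{proof}

\begin{rema}
In these examples $\Y$ has only integral powers of $x$. By (\ref{KN})
and (\ref{ward}), products of at most $m-2$ vertex operators converge to
rational functions, and so do iterates of two. Thus $A$ satisfies all
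the axioms of a meromorphic open-string vertex algebra \cite{H1} except
the rationality of products of $m-1$ or more operators. In particular,
rationality of products of two vertex operators does not imply
rationality of all products without a further assumption, such as the
pole-order condition of \cite{Q}.
\end{rema}

\section{Braided tensor categories and cofinite modules}

In this section we verify the criterion of Theorem \ref{main2} for
locally $C_1$-cofinite modules, where $\cT$ can be taken to be a braided
category of generalized modules. We then deduce the criterion for some
larger categories.

For a module $W$, let $C_1(W)$ be the span of the vectors $a_{-1}w$ with
$w\in W$ and $a\in V$ of positive weight. Let $\cC_1$ be the category of
modules with $\dim W/C_1(W)<\infty$. Let $\widehat{\cC}_1$ be the
category of generalized $V$-modules, not necessarily grading-restricted,
that are unions of submodules in $\cC_1$. Such unions are directed,
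since $\cC_1$ is closed under finite direct sums and quotients. We call
the modules in $\widehat{\cC}_1$ \emph{locally $C_1$-cofinite}. We need
the following results of Miyamoto, Huang, and McRae and Negron.

\begin{thm}\label{known}
Let $V$ be any vertex operator algebra.
\begin{enumerate}
\item {\rm(\cite{Mi}; see also \cite{H2})} The coefficients of an
intertwining operator with both inputs in $\cC_1$ span a submodule in
$\cC_1$.
\item {\rm(\cite{H2})} Products of any number of intertwining operators
among objects of $\cC_1$ converge absolutely when
$|z_1|>\cdots>|z_n|>0$. Iterates of two converge absolutely when
$|z_2|>|z_0|>0$.
\item {\rm(\cite{H2}, \cite{MN})} Both $\cC_1$ and $\widehat{\cC}_1$
carry the braided tensor structure of \cite{HLZ}. The inclusion of
$\cC_1$ is braided monoidal, and the tensor product $\boxtimes$ on
$\widehat{\cC}_1$ preserves colimits in each variable.
\end{enumerate}
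\end{thm}

We use the following features of this structure (see \cite{HLZ} and
\cite[Section 3]{CKM}). There is a natural intertwining operator
$\Y_\boxtimes$ of type $\binom{W_1\boxtimes W_2}{W_1\;W_2}$ through
which every intertwining operator into an object of the category factors
uniquely. The unit object is $V$, and the unit isomorphisms correspond
to $\lambda$ and $\rho$. For $W_1,W_2,W_3$ in $\cC_1$ and
$r_1>r_2>r_1-r_2>0$, the homogeneous components of the elements
\begin{equation}\label{span}
\Y_\boxtimes(w_1,r_1)\Y_\boxtimes(w_2,r_2)w_3
\end{equation}
span $W_1\boxtimes(W_2\boxtimes W_3)$. The associativity isomorphism
$\mathcal{A}$, extended to completions, takes (\ref{span}) to
$\Y_\boxtimes(\Y_\boxtimes(w_1,r_1-r_2)w_2,r_2)w_3$.

\begin{thm}\label{main4}
Let $V$ be any vertex operator algebra. Every locally $C_1$-cofinite
weak algebra over $V$ is an open-string vertex algebra. The category of
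these algebras is isomorphic to the category of associative algebras in
$\widehat{\cC}_1$ whose underlying object is grading-restricted.
\end{thm}

\begin{proof}
Let $A$ be a locally $C_1$-cofinite module and $\Y$ any intertwining
operator of type $\binom{A}{AA}$. Finitely many vectors of $A$ lie in a
submodule $W$ in $\cC_1$. Applying Theorem \ref{known}(1) repeatedly, we
see that a product or iterate with entries in $W$ involves only
intertwining operators among objects of $\cC_1$. This includes the
series (\ref{Km}), since $e^{x_mD}u_m=\rho_W(u_m,x_m)\one$. By Theorem
\ref{known}(2), all the $(\mathrm{K}_m)$ hold, and so do conditions (a)
and (b) for $\Y\circ_2\Y$ and $\Y\circ_1\Y$. This proves the first
assertion.

The rest follows the argument of \cite{HK}. Let $\mu:A\boxtimes A\to A$
correspond to $\Y$. The unit laws for $\mu$ and a module map
$\iota:V\to A$ are the equations (\ref{unit}). Put
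$$\delta=\mu\circ(\id\boxtimes\mu)-\mu\circ(\mu\boxtimes\id)\circ\mathcal{A}.$$
Since $\boxtimes$ preserves colimits, $\delta=0$ if and only if its
pullback $\delta_W$ to $W\boxtimes(W\boxtimes W)$ vanishes for every
submodule $W\subset A$ in $\cC_1$. By naturality, the value of
$v'\circ\delta_W$ on (\ref{span}) is
$$\langle v',\Y(w_1,r_1)\Y(w_2,r_2)w_3\rangle
-\langle v',\Y(\Y(w_1,r_1-r_2)w_2,r_2)w_3\rangle.$$
By the spanning property, $\delta=0$ is therefore equivalent to
condition (c). Homomorphisms correspond by the naturality of
$\Y_\boxtimes$.
\end{proof}

Under conditions (i)--(iii) of the introduction every module lies in
$\cC_1$. Restricting to injective units and using Proposition
\ref{compare}, we recover the equivalence in \cite[Theorem 4.3]{HK}.

The conditions $(\mathrm{K}_m)$ do not refer to $V$, so they can be
checked over a subalgebra. Recall that a vertex operator algebra is of
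\emph{CFT type} if it has no negative weights and its weight zero
subspace is $\C\one$.

\begin{cor}\label{sub}
Suppose that $V$ has a subalgebra $V_0$ of CFT type, with the same
conformal element, that is either $C_2$-cofinite or generated by its
weight one subspace. Then the Huang--Kong equivalence holds for the
category of all $V$-modules.
\end{cor}

\begin{proof}
A weak algebra over $V$ is a weak algebra over $V_0$. By Theorems
\ref{main4} and \ref{main2}, it suffices to show that every $V_0$-module
$W$ is locally $C_1$-cofinite. We use the identity
$a_{-n}=(D^{n-1}a)_{-1}/(n-1)!$ for $n\ge1$.

If $V_0$ is $C_2$-cofinite, its finitely generated modules are
$C_2$-cofinite \cite{Bu}, and hence $C_1$-cofinite by this identity. In
the second case, the modes of the weight one elements $a$ span an affine
Lie algebra. The space $E=\coprod_{l\in\N}W_{[h-l]}$ is
finite-dimensional and stable under the $a_n$ with $n\ge0$. The
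submodule $X$ that it generates is thus obtained by applying the
$a_{-n}$ with $n\ge1$, so $X=E+C_1(X)$. As $h$ varies, these submodules
exhaust $W$.
\end{proof}

The modules covered by Corollary \ref{sub} need not be locally
$C_1$-cofinite over $V$.

\begin{expl}\label{noncof}
Take $N=2$, $\beta=(1,0)$ and $\alpha_k=(-1,\sqrt{2k-1})$ for $k\ge1$.
Then $(\alpha_k,\alpha_k)=2k$ and $(\alpha_k,\beta)=-1$. The square-zero
extension $V=H\oplus\coprod_kF_{\alpha_k}$ is a vertex operator algebra
\cite{L}, and Corollary \ref{sub} applies with $V_0=H$. Let
$$W=F_\beta\oplus\coprod_kF_{\beta+\alpha_k}.$$
It is a $V$-module in which $F_{\alpha_k}$ acts by $\Y_{\alpha_k,\beta}$
on $F_\beta$ and by zero on the other summands. It is generated by
$e^\beta$, since $(e^{\alpha_k})_0e^\beta=e^{\beta+\alpha_k}$.

The vector $e^{\beta+\alpha_k}$ has weight $k-\frac12$, whereas the
component in $F_{\beta+\alpha_k}$ of an element of $C_1(W)$ has only
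weights at least $k+\frac12$. So the cyclic module $W$ is not
$C_1$-cofinite, and hence not locally $C_1$-cofinite. By Lemma
\ref{adjoin}, $V\oplus W$ with zero product on $W$ is an open-string
vertex algebra over $V$. It is covered by Corollary \ref{sub} but does
not lie in $\widehat{\cC}_1$.
\end{expl}

Combining the two directions, we obtain a complete answer for the
Virasoro algebra.

\begin{cor}
The Huang--Kong equivalence holds for the category of all
$L(c,0)$-modules if and only if $c=1-6(p-q)^2/pq$ for coprime integers
$p,q\ge2$.
\end{cor}

\begin{proof}
For these central charges $L(c,0)$ is $C_2$-cofinite \cite{DLM}, and
Corollary \ref{sub} applies. For all others $L(c,0)=V_c$ \cite{GK}, and
Corollary \ref{vir} applies.
\end{proof}

\end{document}
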